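# York slicing of (2+1) gravity with particles of arbitrary positive mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider flat universes $\Sigma_g\times\mathbb R$ containing point-like particles. For all cone angles we describe their surfaces of constant mean curvature by meromorphic quadratic differentials; the Teichmüller universes of Benedetti and Guadagnini are a special case. When the angles are less than $2\pi$ and the conical Euler characteristic is negative, we prove that a unique York slicing covers the whole spacetime, unless the holonomy satisfies a non-generic collision condition. This was known for convex universes with angles less than $\pi$. For those angles we show that convexity is automatic, as conjectured by Bonsante and Seppi.

**1. Introduction.** A matter-free universe of (2+1) gravity is a flat spacetime. It can be described by its holonomy [1,2] or by the evolution of its slices of constant mean curvature, the York slices [3]. The two descriptions agree because the York slices cover the spacetime [4]. Particles, which are conical singularities along timelike lines, spoil this picture: the holonomy need not be discrete, and the particles can collide.

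Benedetti and Guadagnini [5] associated an explicit York-sliced universe with each Teichmüller line, with angles $(m+2)\pi$, and asked for the phase space of a general system of particles; further examples are in [6]. Krasnov and Schlenker [7] related York slices with cone points to quadratic differentials with simple poles. They noted that the principal curvatures diverge when an angle exceeds $\pi$. Bonsante and Seppi [8] classified the universes containing a uniformly convex Cauchy surface. They found others, with some angle in $[\pi,2\pi)$, and conjectured that there are no others when all angles are less than $\pi$. The strongest slicing theorem we know is due to Chen and Tamburelli [9]. It assumes both convexity and angles less than $\pi$.

In this article we shall remove both assumptions. Let $\Sigma$ be a closed oriented surface of genus $g$, with $N\ge1$ marked points $p_i$ and $2g-2+N>0$. Fix angles $\theta_i=2\pi(1+\beta_i)\neq2\pi$ and put
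$$\chi_\theta=2-2g+\sum_i\beta_i .$$
We call a simple closed curve $\gamma$, avoiding the marked points, a *collision curve* of a universe if:

- it bounds a disc $Z$ containing at least two particles, with $\sum_{p_i\in Z}\beta_i>-1$;
- its holonomy is a nontrivial rotation about a timelike line, with no translation along that line;
- the linear holonomy of $\Sigma\setminus Z$ fixes no point of $\mathbb H^2$.

Our results are the following.

> **(A)** For any angles and any $H>0$, the universes with a chosen York slice of mean curvature $H$ correspond bijectively, up to isotopy, to pairs $(X,q)$. Here $X$ is a point of the Teichmüller space $T_{g,N}$, and $q$ is a meromorphic quadratic differential on $X$, holomorphic off the $p_i$, with $\mathrm{ord}_{p_i}q>\beta_i-1$. If $\chi_\theta\ge0$, we require $q\ne0$.
>
> **(B)** Suppose that all $\theta_i<2\pi$ and $\chi_\theta<0$. Let $M$ be a universe with no collision curve. After possibly reversing time, $M$ contains exactly one York slice $S_H$ for each $H>0$, and no other York slice. The $S_H$ foliate all of $M$.
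>
> **(C)** For the types in (B), a generic universe has no collision curve. If $\theta_i+\theta_j\le2\pi$ for all $i\ne j$, no universe has one, and the phase space modulo time reversal is in bijection with the cotangent bundle $T^*_{g,N}$. If all $\theta_i<\pi$, every universe contains a uniformly convex Cauchy surface.

Statement (A) contains the slices of [5]. In (B), the condition $\chi_\theta<0$ is automatic for $g\ge1$, so all positive masses are allowed. We shall see that (B) and (C) can fail once a single angle exceeds $2\pi$.

The main geometric idea is that positive masses keep slices from becoming thin. A slice at bounded Lorentzian distance from a fixed one must send normal geodesics through a definite volume of spacetime. This yields a uniform isoperimetric inequality. A family of slices can then degenerate only by shrinking a disc of particles, and the boundary of that disc is a collision curve.

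We first discuss the geometry of a single slice and of the Lorentzian distance. We then study limits of slices, construct the York slicing, and turn to the phase spaces.

**2. The geometry of slices and quadratic differentials.** Let $C_\theta$ be the Euclidean cone $dr^2+r^2d\varphi^2$, $\varphi\in\mathbb R/\theta\mathbb Z$. Our spacetimes $M\cong\Sigma\times\mathbb R$ are oriented and time-oriented. They are locally Minkowskian off the particle lines $L$, and are modelled on $(C_{\theta_i}\times\mathbb R,\ ds^2-dt^2)$ near the $i$-th line.

A *slice* is a Cauchy surface, smooth and spacelike off $L$, which near each particle is a graph $t=c+w$ with
$$|\nabla^jw|=O(r^{1+\epsilon-j})\qquad\text{for some }\epsilon>0\text{ and all }j\ge0 .$$
A *universe* is a spacetime containing a slice, with no proper extension in which this slice is still Cauchy. A spacelike Cauchy surface can be flattened near the particles, so these are the maximal globally hyperbolic spacetimes with compact space. The maximal extension exists and is unique [10,11].

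On a slice $S$ let $I$ be the metric, $n$ the future unit normal, $B=\nabla n$ and $H=\frac12\mathrm{tr}B$. The curvature is $K=-\det B\ge-H^2$. The ratio of $I$ to the cone metric is Hölder continuous. Hence in an isothermal coordinate at $p_i$ we have $I=e^{2u}|dz|^2$, with $u=\beta_i\log|z|+v$ and $v$ continuous. The Gauss–Bonnet formula gives
$$\int K=2\pi\chi_\theta,\qquad \int|B|^2=4\int H^2+4\pi\chi_\theta,\qquad \int H^2\ge-2\pi\chi_\theta. \tag{1}$$

The developed normal is the equivariant Gauss map $G$, with values in $\mathbb H^2$. It satisfies $|dG|=|B|$ and pulls the area form back to $-K\,dA$. We write $|c|$ for the length of a curve and $\ell(c)$ for the length of its Gauss image.

The area form of $\mathbb H^2$ has a rotation-invariant primitive $(\cosh\rho-1)\,d\varphi$, of norm $\tanh(\rho/2)$. It also has the primitive $dx/y$ in the upper half-plane, of norm 1 and invariant under $z\mapsto az+b$. Small circles around the particles have $\ell\to0$. So if the linear holonomy of a subsurface $Z$ is cyclic or fixes a point of $\mathbb H^2$, Stokes' theorem gives
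$$\Big|\int_ZK\Big|\le\ell(\partial Z). \tag{2}$$

We shall now prove (A), following the method of [3,7]. For constant $H$, the Codazzi equation says that the second fundamental form is $HI+\mathrm{Re}\,q$, with $q$ holomorphic off the $p_i$. By (1), $|q|^2e^{-2u}$ is integrable, which is the condition $\mathrm{ord}_{p_i}q>\beta_i-1$. If $q=0$, then $K=-H^2$ and $\chi_\theta<0$.

Conversely, take $(X,q)$ as in (A). Fix a conformal metric $I_0$ equal to $|z|^{2\beta_i}|dz|^2$ near each $p_i$, with curvature $K_0$, and put $Q=|q|_{I_0}^2$. For $I=e^{2v}I_0$ the Gauss equation is
$$\Delta_0v=K_0+H^2e^{2v}-Qe^{-2v}. \tag{3}$$
The densities of $dA_0$ and $Q\,dA_0$ lie in $L^p$ for some $p>1$. Our assumptions give constants $a,b>0$ with $\int(K_0+a-bQ)\,dA_0=0$, so $\Delta_0\psi=K_0+a-bQ$ has a continuous solution. For large $c$, the function $\psi-c$ is a subsolution of (3) and $\psi+c$ is a supersolution. Hence (3) has a continuous solution. It is unique because the right side increases with $v$.

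These data embed the punctured surface in a flat spacetime, and we must fill in the particles. Near $p_i$ we have $|dG|=O(|z|^{\alpha-1})|dz|$ for some $\alpha>0$. So on sectors $G$ tends to a vector $n_0$ and the developing map tends to a point, both fixed by the local holonomy.

The height $t$ along $n_0$ is therefore single-valued, and $|dt|_I=O(|z|^\alpha)$. The metric $I+dt^2$ is flat, has finite area, and is conformally a punctured disc, so it is a cone near $p_i$. Its ratio to $I$ tends to 1, so its angle is $\theta_i$. The surface is thus a graph in $C_{\theta_i}\times\mathbb R$ with gradient $O(r^\epsilon)$, and rescaled Schauder estimates bound the higher derivatives. Taking the maximal extension proves (A).

If $\mathrm{ord}_{p_i}q=2\beta_i$ for all $i$ and $q$ has no other zeros, the solution is the flat metric $I=|q|/H$. These are the slices of [5], where $H=1/2\tau$ and $q=H\omega_\tau$.

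Allowing simple poles, they are also the only York slices with $H>0$ and bounded $B$ when $\chi_\theta\ge0$. Indeed, boundedness gives $\mathrm{ord}_{p_i}q\ge2\beta_i$, and $\sum2\beta_i\ge4g-4$ then forces equality.

From now on, until the last example, **all $\theta_i<2\pi$ and $\chi_\theta<0$.** We need a local estimate. It combines the equation for the Gauss map in [12] with a compensation argument of Wente type, as used in [13].

> **Lemma 1.** Let a slice have $|H|\le h$ and area at most $A$. Let $z$ be a conformal chart onto the unit disc, with no particle except possibly at $0$. Write $u=\beta\log|z|+v$, with $\beta=0$ if there is none. There are $C_1,C,\alpha>0$, depending only on $h$, $A$ and the type, such that on $|z|\le\frac12$
> $$v<C_1,\qquad \sup(C_1-v)\le C\inf(C_1-v),$$
> and $\mathrm{dist}(G(z),G(0))\le C|z|^\alpha$ for $|z|\le1/C$.

By (1), $\int|B|^2\le E$ for a controlled constant $E$. Let $D_s$ be the coordinate disc of radius $s\le\frac14$ about a point with $|z|\le\frac34$, and put $\ell_s=\ell(\partial D_s)$. We claim that $|\int_{D_s}K\,dA|\le C\ell_s^2$.

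If $D_s$ has no particle, use the rotation-invariant primitive centred on the image curve. Otherwise centre it at $G(0)$. The ends of the image arc then differ by a rotation through $\theta_i$, so the arc lies within $C\ell_s$ of $G(0)$. In both cases the primitive has norm at most $C\ell_s$ along the curve, which proves the claim.

The Cauchy–Schwarz inequality gives $\int\ell_s^2\,ds/s\le2\pi E$. Up to a term bounded by $C\int|K|$, the logarithmic potential $V$ of $K\,dA$ equals $\frac1{2\pi}\int_0^{1/4}(\int_{D_s}K\,dA)\,ds/s$. Hence $|V|\le C$ on $|z|\le\frac34$. The function $v-V$ is harmonic, and $\int e^{2(v-V)}\le CA$ since $\beta\le0$. The mean value and Harnack inequalities give the bounds on $v$, with $v$ bounded above on $|z|\le\frac23$.

Now use the Poincaré disc centred at $G(0)$, with reversed orientation. The trace part of $dG=B$ gives
$$2|G_{\bar z}|=|H|e^u(1-|G|^2),\qquad\text{so}\qquad |G_{\bar z}|\le C|z|^\beta .$$
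If there is no particle, the Cauchy–Pompeiu formula bounds $G$ in a Hölder norm.

At a particle, $G$ is multiplied by $e^{-i\theta_i}$ along a loop around $0$. So $W=z^{1+\beta}G$ is single-valued and bounded, with $W(0)=0$ and $|W_{\bar z}|\le C|z|^{1+2\beta}$. The same formula gives $|W|\le C|z|^\gamma$ for any $\gamma<\min(1,2+2\beta)$. This minimum exceeds $1+\beta$, and the lemma follows.

**3. Lorentzian distance in a gravity system.** Let $d(x,y)$ be the supremum of the lengths of future causal curves from $x$ to $y$, or zero if there are none. Between sets we take the supremum. Put $f_y=\frac12d(\cdot,y)^2$. As in any globally hyperbolic spacetime, $d$ is continuous and is attained; see [10,11] for causality with particles.

A maximizing timelike segment with an interior point on $L$ lies in $L$. Otherwise its two halves would lie in a flat wedge of angle less than $\pi$, where straightening lengthens the curve. Likewise, a segment maximizing the distance from or to a slice, with its foot on $L$, lies in $L$: otherwise one gains by moving the foot toward the segment.

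The first fact is the comparison principle of [14], extended across the particles.

> **Lemma 2.** Let $S,S'$ be York slices with $H\le H'$ and $H'>0$. Then $S'\subset J^-(S)$. Moreover $d(y,S')\le1/H'$ for all $y$.

Suppose $d=d(S,S')>0$. If a maximizing segment misses $L$, second variation gives
$$\langle B'\xi',\xi'\rangle\le\langle B\xi,\xi\rangle+|\xi'-\xi|^2/d .$$
Taking $\xi'=(1+s)\xi$ and the trace, we get $(1+s)^2H'\le H+s^2/d$. This is false for small $s>0$.

If the segment lies in $L$, write the slices near it as $t=w$ and $t=d+w'$. Then $w'-w$ has a maximum at the tip. It is a weak subsolution of a uniformly elliptic equation in divergence form, also across the tip, since its gradient is bounded. By the strong maximum principle it is constant. So a nearby vertical segment also maximizes, and we are in the first case.

The last assertion is the same second variation with $\xi=0$, extended to $y\in L$ by continuity.

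The next fact is a quantitative form of the absence of observer horizons, which is used in [15] for smooth complete spacetimes.

> **Lemma 3.** Given a slice $S$ and a compact set $\mathcal K$, there is $D$ such that every slice $S'$ meeting $\mathcal K$ has $d(S,S')\le D$ and $d(S',S)\le D$.

Since slices are acausal, it suffices by symmetry to show that $\mathcal K\subset I^-(y)$ when $R=d(S,y)$ is large. We may take $y\notin L$. On the connected set $\Omega=I^+(S)\setminus L$ put $w=\frac12R^2-f_y\ge0$.

In a Minkowski chart, $f_y$ is touched from below at each point either by $0$ or by $-\frac12\langle x-y,x-y\rangle$, where $y$ is developed along a maximizing segment. Thus $w$ minus half the Euclidean square norm is concave. Since $w\ge0$, reflecting $x$ in $x_0$ gives
$$w(x)\le2w(x_0)+|x-x_0|^2$$
on every Euclidean ball about $x_0$ in the chart.

Fix a slice $S_1\subset I^+(S)$. Choose a finite set $\mathcal F\subset\Omega$ with $S_1\subset I^+(\mathcal F)$ and $\mathcal K\subset I^-(\mathcal F)$. Where the maximizing segment from $S$ to $y$ crosses $S_1$, we have $w\le R\,d(S,S_1)$. Since $w$ does not decrease toward the future, the same bound holds at some point of $\mathcal F$. A fixed chain of balls then gives $w\le C(R+1)$ on all of $\mathcal F$. For large $R$ we get $f_y>0$ on $\mathcal F$, as required.

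The third fact is a Lorentzian version of the contact set method of Cabré [16].

> **Lemma 4.** Let $S$ be a slice with $|H|\le h$. There is $C=C(h,D)$ such that:
>
> (a) the set $\{0<d(S,\cdot)\le D\}$ has volume at most $C\,\mathrm{Area}(S)$;
>
> (b) if $x_0\in S\setminus L$ and $U\subset I^+(x_0)$ is open with $d(S,\cdot)\le D$ on $U$, then $\mathrm{Vol}(U)\le C\,\mathrm{Area}\,B_S(x_0,1)$.

For (b), let $\rho$ be the intrinsic distance from $x_0$ and put $\phi=\frac12D^2\rho^2$. Given $y\in U\setminus L$, maximize $f_y-\phi$ over $S$. The maximum is positive, so at a maximum point $x$ we have $d(x,y)>0$ and $\rho(x)<1$.

The point $x$ is not a particle. If it were, first variation in the tangent cone would bound the derivative of $f_y-\phi$ in a direction $e$ from below by
$$a\cos\angle(e,e_1)+b\cos\angle(e,e_2),\qquad a>0,\ b\ge0 .$$
Here $e_1$ points toward $y$ and $e_2$ toward $x_0$. The integral of this expression over $e$ is $2(a+b)\sin(\theta_i/2)>0$, a contradiction.

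Thus $\phi$ is touched from below at $x$ by a smooth function. Squared distance fails to be semiconvex at every cut point [17, Prop. 2.5]. The proof of that fact is local along shortest paths, and these avoid the particles. So $\phi$ is smooth near $x$, and Laplacian comparison gives $\Delta\phi\le D^2(2+h)$.

The first and second order conditions at $x$ are
$$y=\exp_x(\nabla\phi+s\,n),\qquad 0<s\le\sqrt{D^2+D^4},\qquad 1+sB+\mathrm{Hess}\,\phi\ge0 .$$
The Jacobian of this map of $(x,s)$ is
$$\det(1+sB+\mathrm{Hess}\,\phi)\le(1+sH+\tfrac12\Delta\phi)^2\le C .$$
The area formula gives (b). Taking $\phi=0$ gives (a).

Finally, maximality enters through the following fact, whose proof is the usual gluing argument.

> **Lemma 5.** Let $\Delta$ be an open disc in a slice $S$ of a universe $M$. Suppose it develops onto a graph in Minkowski space, or in $C_{\theta_i}\times\mathbb R$. Then the domain of dependence $\mathcal D$ of this graph embeds isometrically in $M$.

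Let $W$ be the open domain of dependence of $\Delta$ in $M$. The parallel field $\partial_t$ extends to $W$, and each of its integral lines meets $\Delta$ once. This identifies $W$ with an open subset of $\mathcal D$. Glue $\mathcal D$ to $M$ along $W$.

The result is Hausdorff. Indeed, suppose points $x_k\in W$, say in the future of $\Delta$, converge both in $\mathcal D$ and to some $x\in M$. The sets $J^-(x_k)\cap S$ lie in one compact subset of $\Delta$. So does $J^-(x)\cap S$, and hence $x\in W$.

A causal curve followed toward $S$ stays in $\mathcal D$, or in $M$, until it meets $S$. So $S$ is Cauchy in the glued spacetime, and maximality gives $W=\mathcal D$.

**4. Limits of slices.** Let $F_s$, $0\le s\le s_*$, be a smooth family of functions on $M$. We assume $|F_s|\le h$, and that near the particles $F_s$ depends only on $s$ and $t$.

> **Proposition.** Let $S_s$, $0\le s<s_*$, be a $C^1$ family of slices with $H=F_s$ on $S_s$. Suppose they move monotonically in time and stay within Lorentzian distance $D$ of $S_0$. Then either $M$ has a collision curve, or the $S_s$ converge to a slice with $H=F_{s_*}$.

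We may assume the slices move to the past. Take a sequence $s_k\uparrow s_*$ and write $S_k$ for the slices. We pass to subsequences freely.

*Uniform bounds.* By Lemma 4(a), the swept region has finite volume. So the volume between $S_k$ and $S_l$ tends to zero as $k,l\to\infty$. The first variation of area gives
$$\mathrm{Area}(S_k)\le\mathrm{Area}(S_0)+2h\,\mathrm{Vol}\le A .$$
By (1), the area is also bounded below, and $\int|B|^2\le E$.

Fix a collar in the future of $S_0$. The future of any point of $S_k$ contains a part of this collar with volume bounded below. By Lemma 4(b), unit balls in $S_k$ have area bounded below. Hence the diameters are bounded.

Croke [18] proved that on a closed surface with curvature and area bounded below and diameter bounded above,
$$|\partial\Omega|^2\ge c\,\min\big(\mathrm{Area}\,\Omega,\ \mathrm{Area}\,\Omega^c\big), \tag{4}$$
where $c>0$ depends only on these bounds.

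This applies to $S_k$ by smoothing. Near a particle $u\to+\infty$. Replace $u$ there by $\Psi(u)$, where $\Psi$ is concave and nondecreasing, is the identity below $R$, and is constant above $R+1$. The new metric is smooth, has $K\ge-e^2h^2$, and converges to $I$ as $R\to\infty$.

*The conformal limit.* We use Deligne–Mumford compactness [19]. It gives a possibly disconnected Riemann surface $Y$, with the $N$ marked points and finitely many further punctures, which we call ends. It also gives embeddings $\phi_k$ of an exhaustion of $Y$ into $S_k$, respecting the marked points, under which the complex structures converge smoothly. They can be taken holomorphic near the marked points and on the ends.

Cutting off the ends leaves out a union of annuli of $S_k$. The core of each annulus bounds no disc with fewer than two particles.

Give each end cylindrical coordinates $(\sigma,\vartheta)$, with $\phi_k$ defined for $0\le\sigma\le R_k$ and $R_k\to\infty$. The circles $c_\sigma$ satisfy
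$$\int_0^{R_k}\big(|c_\sigma|^2+\ell(c_\sigma)^2\big)\,d\sigma\le2\pi(A+E). \tag{5}$$

By Lemma 1, on each component of $Y$ the conformal factors $v$ either stay locally bounded or tend locally uniformly to $-\infty$. The second case cannot occur on all components. To see this, use (5) to cut each end along a circle with $\sigma\le j$ and $\ell\le C/\sqrt j$. By (2), the annuli carry total curvature $O(1/\sqrt j)$. The remaining area would tend to zero while $K\ge-h^2$, so $\int K\ge-C/\sqrt j-o(1)$. For large $j$ this contradicts $\chi_\theta<0$.

Fix a component $Y_0$ on which the conformal factors are locally bounded.

*Convergence in spacetime.* Let $y\in Y_0$. By Lemma 1 there is $\delta>0$ such that, for large $l$, a disc about $\phi_l(y)$ develops onto a graph over $\{r<4\delta\}$. This graph passes through the origin and has slope at most $10^{-3}$. The base is the plane, or the cone if $y$ is marked. Lemma 5 gives isometric embeddings
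$$j_l:\ \mathcal Q=\{r<2\delta,\ |t|<\delta\}\longrightarrow M .$$

Fix $k$ so large that the volume between $S_k$ and each $S_l$, $l\ge k$, is much smaller than $\delta^3$. Then $S_k$ crosses $j_l(\mathcal Q)$ as a graph $w$ over $\{r<\delta\}$, with $|w|\le\delta/100$. Otherwise a solid light cone of volume comparable to $\delta^3$ would lie between the two slices.

Suppose $y$ is not marked. The function $w-r^2/\delta$ has a maximum with $r<\delta/5$, where the slope of $w$ is at most $2/5$. At this point of the fixed surface $S_k$, the frame of the box has bounded boost relative to the normal of $S_k$. The box extends a definite distance around the point and contains no particle, so the point stays away from $L$ as $l$ varies.

Along a subsequence, these points and frames therefore converge. For large $m\ge l$, the map $j_m$ is then $j_l$ composed with a Poincaré transformation close to the identity, on any given compact part of $\mathcal Q$. Thus the $j_l$ converge.

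If $y$ is marked, the $j_l$ differ by rotations and small time translations, and they converge on a slightly smaller box.

The maps $j_l^{-1}\phi_l$ are equicontinuous near $y$. By a diagonal argument, the $\phi_l$ converge locally uniformly as maps from $Y_0$ into $M$. The limit sends unmarked points off $L$.

Suppose first that $Y_0$ has no ends, so that it is the whole surface. The $S_l$ are then graphs of small slope in finitely many fixed boxes, and they satisfy $H=F_{s_l}$. Elliptic estimates give smooth convergence off $L$. At the particles, Lemma 1 gives $|\nabla w|\le Cr^\epsilon$ uniformly, and rescaled estimates bound the higher derivatives.

The limit is a compact spacelike graph over $\Sigma$, hence a slice. By monotonicity the whole family converges to it. The convergence also holds in the weighted norms with any smaller $\epsilon$.

*Ends give collisions.* Suppose now that $Y_0$ has ends. Let $A_k(\sigma)$ be the area of $S_k$ outside the image of $Y_0$, with all ends cut at $\sigma$. The area inside is bounded below. So (4) and Cauchy–Schwarz give $A_k\le-CA_k'$, and hence
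$$A_k(\sigma)\le Ae^{-2a\sigma}\qquad\text{for a fixed }a>0 .$$

On one end let $\bar u(\sigma)$ be the mean of $u$ over $c_\sigma$. It is bounded on $[0,1]$. Since $\int|\bar u''|\le C\int|K|\le C$, the slope $\bar u'$ is bounded too. By Jensen's inequality, the mean of $\bar u$ over $[R_k-1,R_k]$ is at most $C-aR_k$. Therefore $\bar u'\le-a/2$ on a set of measure at least $cR_k$.

By (5), we can choose in each end a circle in this set with $|c_\sigma|\to0$ and $\ell(c_\sigma)\to0$. Cut along these circles, and let $Z_k$ be a component of the part not coming from $Y_0$. By (4) its area tends to zero, so $\int_{Z_k}K\ge-o(1)$.

Each boundary circle of $Z_k$ has total geodesic curvature $-2\pi\bar u'\ge\pi a$. Let $\alpha_k$ be their sum. The Gauss–Bonnet formula gives
$$\pi a\ \le\ \alpha_k\ \le\ 2\pi\Big(\chi(Z_k)+\sum_{p_i\in Z_k}\beta_i\Big)+o(1).$$
So $Z_k$ is a disc with $\sum\beta_i>-1$, and it contains at least two particles. We may assume $\alpha_k\to\alpha\in(0,2\pi)$. Because the $\phi_k$ converge in $M$, the curves $\partial Z_k$ eventually lie in one isotopy class $\gamma$.

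Develop $\partial Z_k$ together with the frame made of $n$ and an intrinsically parallel tangent frame. Over one turn, the position changes by $O(|\partial Z_k|)$ and the frame by $O(\ell(\partial Z_k))$. On the surface, the tangent frame returns rotated through $\pm\alpha_k$.

So conjugates of the holonomy of $\gamma$ converge to a pure rotation through $\pm\alpha$. The rotation angle and the translation along the axis are continuous conjugacy invariants near such an element. The holonomy of $\gamma$ is therefore itself a pure rotation.

Finally, $\int_{S_k\setminus Z_k}K\le2\pi\chi_\theta+o(1)<0$, while $\ell(\partial Z_k)\to0$. By (2), the linear holonomy outside $Z_k$ fixes no point of $\mathbb H^2$. Thus $\gamma$ is a collision curve, and the Proposition is proved.

**5. York slicing of spacetime.** We shall now prove (B). Let $M$ have no collision curve.

*Local deformations.* Suppose that $F_s$ is nondecreasing along future timelike curves, that $\partial_sF_s>0$, and that a slice satisfies $H=F_s$ for one value of $s$. Write nearby surfaces as graphs along a timelike field equal to $\partial_t$ near the particles.

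Take as unknown a function which near each particle is a constant plus a term of weight $r^{1+\epsilon}$ in $C^{2,1/2}$. Here $\epsilon>0$ is small, with $1+\epsilon<\min(2,2\pi/\theta_i)$. Then $2(H-F_s)$ is a smooth map into the functions of weight $r^{\epsilon-1}$ in $C^{0,1/2}$. In terms of the normal displacement $\lambda$, its linearization is
$$\mathcal J\lambda=\Delta\lambda-\big(|B|^2+2\,dF_s(n)\big)\lambda .$$

Near a particle, the operator acting on the height is the cone Laplacian plus decaying terms. The indicial roots of the cone Laplacian are $2\pi m/\theta_i$, $m\in\mathbb Z$, and none lies in $(0,1+\epsilon]$. By weighted Fredholm theory [20], the index is $-N$ without the constants and $0$ with them.

The potential is nonnegative, and it is not identically zero by (1). Integration by parts shows that $\mathcal J$ is injective, hence invertible. The implicit function theorem gives a unique local family of slices with $H=F_s$.

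Its lapse satisfies $\mathcal J\lambda=2\,\partial_sF_s>0$. Testing with $\lambda_+$ gives $\lambda\le0$. The strong maximum principle, which at the particles we apply in divergence form, gives $\lambda<0$. So the family moves strictly to the past.

*A first York slice.* Choose a slice $S_0$ which is horizontal near the particles. Let $H_0$ be its mean curvature and $m=\max|H_0|$. On a closed Gaussian collar, with coordinates $(x,\tau)$, put
$$F_0=\Psi\big(H_0(x)+b\,\tau\big).$$
Here $\Psi$ is smooth and nondecreasing, is the identity on $[-m,m]$, and equals $\pm(m+1)$ beyond $\pm(m+2)$. For large $b$, the function $F_0$ is nondecreasing toward the future and extends by constants to $M$. Set
$$F_s=(1-s)F_0+s(m+2),\qquad 0\le s\le1 ,$$
and continue $S_0$ through slices with $H=F_s$.

If one of them misses the collar, it has constant mean curvature. Otherwise Lemma 3 keeps them at bounded distance from $S_0$. The Proposition and the local deformation then carry the family to $s=1$, where $H$ is constant. In both cases we have a York slice. By (1) its mean curvature $H_1$ is nonzero, and we orient time so that $H_1>0$.

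*The foliation.* Now take $F$ constant. This extends the slice to a monotone family $S_H$. By Lemma 2, while $H$ stays in a compact subinterval of $(0,\infty)$, the slices stay at bounded distance from $S_{H_1}$. The Proposition therefore continues the family to all $H>0$.

A point $y$ on no leaf lies either in the past of all leaves or in the future of all leaves.

In the first case choose $y'\in I^-(y)$. Then $0<d(y',y)\le d(y',S_H)\le1/H$ for all $H$, which is impossible.

In the second case, all $S_H$ with $H\le H_1$ meet a fixed timelike segment from $S_{H_1}$ to $y$. Lemma 3 and the Proposition then produce a slice with $H=0$, contradicting (1).

So the leaves cover $M$. Lemma 2 gives uniqueness for each $H>0$. It also excludes a York slice with $H\le0$, since every leaf would lie in its past.

To sum up, in the absence of a collision curve the mean curvature is a global time on $M$, running from $+\infty$ to $0$. This proves (B).

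**6. On the phase spaces.** Fix $H>0$. When all $\theta_i<2\pi$, the pairs in (A) are exactly the points of $T^*_{g,N}$. By Lemma 2, different points give different universes. By (B), every universe without a collision curve is obtained, up to time reversal.

If $\theta_i+\theta_j\le2\pi$ for all $i\neq j$, then $\beta_i+\beta_j\le-1$, and collision curves cannot exist. We therefore get a bijection with the whole phase space. This covers a single particle of any positive mass, and any number of particles with angles at most $\pi$.

If all $\theta_i<\pi$, every York slice is convex, by the following argument from [9]. The function $\kappa=|q|e^{-2u}$ tends to zero at the particles. Away from its zeros it satisfies
$$\Delta\log\kappa=2(\kappa^2-H^2).$$
The strong maximum principle gives $\max\kappa<H$. So the principal curvatures $H\pm\kappa$ are bounded and uniformly positive. Since every universe now has a York slice, the conjecture of [8] holds, under the standing assumption $\chi_\theta<0$ of that paper.

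It remains to prove genericity. Let $\mathcal R$ be the space of Poincaré representations of $\pi_1(\Sigma\setminus\{p_i\})$ which send the $i$-th meridian to a rotation through $\theta_i$ about a timelike line. Any element of $\mathcal R$ near the holonomy of a universe is the holonomy of a nearby universe. This is the Ehresmann–Thurston principle, applied to a collar of a slice with tubes around the particles removed and then glued back; compare [10].

There are countably many curves $\gamma$. For each, the representations making $\gamma$ a collision curve form a locally closed subset of $\mathcal R$. By Baire's theorem it suffices to show that this subset has empty interior.

Consider the map sending the generators outside $Z$ to the holonomy of $\gamma$. With respect to the invariant bilinear form of [1], the image of its differential is the orthogonal complement of the centralizer of the outside group [21].

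A nonzero element of this centralizer would give a vector fixed by the outside linear holonomy. That vector is fixed by the rotation along $\gamma$, so it is timelike, which the definition of a collision curve excludes. The map is thus a submersion, and any small change of the holonomy inside $Z$ can be matched outside.

Let $\Lambda_1,\dots,\Lambda_k$ be the linear parts of the meridians inside $Z$, and let $n_0$ be the timelike axis of their product. After tilting one axis if necessary, some $\Lambda_i$ moves $n_0$. Take the first such $i$. Translating its axis by $\xi$ changes the translation of $\gamma$ along $n_0$ by
$$\pm\langle\xi,\ n_0-\Lambda_i^{-1}n_0\rangle ,$$
which is nonzero for suitable small $\xi$. This destroys the collision condition and completes the proof of (C).

The bound $2\pi$ cannot be relaxed in general. Take $g=0$ and $N=4$, with $\theta_4>2\pi$ and $\sum\theta_i<4\pi$, so that $\chi_\theta<0$. In (A), the differential $q$ has at most three simple poles on the sphere, so $q=0$. Every York slice is then umbilic, and the holonomy of its universe has a fixed point.

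Start from such a universe and translate the four rotation axes. This gives eight parameters subject to three linear relations. The solutions with a common fixed point form only a three-dimensional subspace. By (2), the axes are not all parallel, so having no common point is an open condition. We obtain an open set of universes with no York slice at all. Thus the global slicing found in [5] is not a general feature of large angles.

We have not settled the following questions.

- **Q1.** Does a generic universe on the sphere with all $\theta_i<2\pi$ and $\chi_\theta\ge0$ have a global York slicing?
- **Q2.** Which universes that do have a collision curve still have one?
- **Q3.** Do the slices $S_H$ have asymptotic states, as $H\to\infty$, described by measured foliations as in [5]?
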